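\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\def\bN{\mathbb{N}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\prune}{\mathsf{prune}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Tight bounds for $\bQ$-rank-width]{Tight Bounds for Connectivity Problems Parameterized by $\bQ$-Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, none of \textsc{Independent Set}, \textsc{Steiner Tree}, \textsc{Connected Vertex Cover}, \textsc{Feedback Vertex Set}, \textsc{Dominating Set} and \textsc{Connected Dominating Set} can be solved in time $2^{o(k\log k)}\cdot n^{O(1)}$ on graphs of $\bQ$-rank-width $k$. This answers a question of Bergougnoux and Kant\'e. For linear layouts we also determine the constant in the exponent. We solve the first four problems in time $k^{k/2}\cdot 2^{O(k)}\cdot n^{O(1)}$ and the last two in time $k^{k}\cdot 2^{O(k)}\cdot n^{O(1)}$, deterministically and with arbitrary vertex weights. The constants $1/2$ and $1$ are optimal under the Primal Pathwidth SETH.
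\end{abstract}

\maketitle

\section{Introduction}

Many connectivity problems can be solved in time $2^{O(k)}\cdot n^{O(1)}$ on graphs of tree-width $k$, by Cut\&Count \cite{CyganNPPRW22} or by the rank-based and determinant approaches \cite{BodlaenderCKN15}. Bergougnoux and Kant\'e \cite{BergougnouxK19} obtained such running times for clique-width, and the optimal bases for randomized algorithms have since been found for several problems \cite{HegerfeldK23,BojikianK24}. These algorithms expect a clique-width expression in their input, and good expressions are difficult to compute.

Rank-width, which measures a cut by the rank of its adjacency matrix, does not have this defect. Oum, S{\ae}ther and Vatshelle \cite{OumSV14} proposed to take the rank over the rationals. The resulting \emph{$\bQ$-rank-width} is at most the clique-width, and it can be approximated within a constant factor in single-exponential time. They proved that a cut of rational rank $k$ has at most $(dk+1)^k$ classes of the $d$-neighbor equivalence of \cite{BuiXuanTV13}. This gives $2^{O(k\log k)}\cdot n^{O(1)}$ time algorithms for locally checkable problems, and the same bound was later reached for their connected variants and for \textsc{Feedback Vertex Set} \cite{BergougnouxK21}.

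The last question of \cite{BergougnouxK19} is whether single-exponential time is possible for rank-width or $\bQ$-rank-width, for connectivity problems or even just for \textsc{Independent Set} and \textsc{Dominating Set}. For rank-width over the binary field, Bergougnoux, Korhonen and Nederlof \cite{BergougnouxKN23} excluded time $2^{o(k^2)}\cdot n^{O(1)}$ for several problems under the Exponential Time Hypothesis (ETH). Liu and Meng \cite{LiuM26} treated further domination problems, and Molter \cite{Molter26} derived the bound for \textsc{Independent Set} from $\mathsf{FPT}\neq\mathsf{W[1]}$. The construction of \cite{BergougnouxKN23} rests on inner products modulo two, whose matrix has exponential rational rank. To our knowledge, no lower bound beyond single-exponential was known for any of these problems parameterized by $\bQ$-rank-width.

\subsection*{Our Contributions.} We answer the question for $\bQ$-rank-width. We consider the four problems named in the abstract of \cite{BergougnouxK19} and the two named in its question, and we attach a constant $\alpha$ to each of them in Table~\ref{tab:main}. Since a refutation of the ETH has been announced \cite{OpenAI26}, we do not use that hypothesis.

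\begin{table}[h]
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|c|}
\hline
Problem & $\alpha$\\\hline
\textsc{Independent Set}, \textsc{(Node-Weighted) Steiner Tree} & $1/2$\\\hline
\textsc{Connected Vertex Cover}, \textsc{Feedback Vertex Set} & $1/2$\\\hline
\textsc{Dominating Set}, \textsc{Connected Dominating Set} & $1$\\\hline
\end{tabular}
\medskip
\caption{The six problems and their exponents.}\label{tab:main}
\end{table}

\begin{theorem}\label{thm:main1}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, no problem of Table~\ref{tab:main} can be solved in time $2^{o(k\log k)}\cdot n^{O(1)}$ on graphs of $\bQ$-rank-width at most $k$. This holds even for unweighted graphs given with a linear layout of width at most $k$.
\end{theorem}

So the order $k\log k$ of the exponents in \cite{OumSV14,BergougnouxK21} cannot be improved. For linear layouts we obtain faster algorithms, which meet our lower bounds in the leading constant as well.

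\begin{theorem}\label{thm:main2}
Given a vertex-weighted graph with a linear layout of width $k$, each problem of Table~\ref{tab:main} can be solved deterministically in time $k^{\alpha k}\cdot 2^{O(k)}\cdot n^{O(1)}$. Unless the Primal Pathwidth SETH fails, it cannot be solved in time $k^{(\alpha-\eps)k}\cdot n^{O(1)}$ for any $\eps>0$, even without weights.
\end{theorem}

The upper bound with $\alpha=1$ holds for all \textsc{(Connected) $(\sigma,\rho)$-Dominating Set} problems. The proofs have four parts.
\begin{enumerate}
\item The rows and the columns of a cut lie in polar convex bodies. The Blaschke--Santal\'o inequality then shows that one of the two sides has only $k^{k/2}2^{O(k)}$ sums of $O(k)$ vectors. We deduce the same bound for neighbor classes and for chains of neighborhoods, on both sides.
\item Once the neighborhoods are fixed, connectivity costs only a factor $2^{O(k)}$. In \cite{BergougnouxK21} this factor is the square of the number of neighborhoods. We use the fact that the Laplacian determinant of $O(k)$ components depends on each side through a polynomial of degree $O(k)$ in $O(k)$ variables.
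\item For acyclicity we have to count crossing edges. We guess degrees only up to a constant factor. This suffices to confine the relevant count to $O(k)$ values, and a polynomial of degree $O(k)$ then tests it exactly.
\item For the lower bounds, we pass $m$ linear orders of a $t$-element set through a cut of rank $\binom t2+mt$. The quadratic term is shared by all the orders. For domination, the same cut carries a second message in the opposite direction, which doubles the exponent.
\end{enumerate}

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:count} and~\ref{sec:rep} contain the first two parts. The algorithms are in Sections~\ref{sec:fvs} and~\ref{sec:dom}, and the lower bounds are in Section~\ref{sec:lower}, which depends only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We write $[k]:=\{1,\dots,k\}$, $X+v:=X\cup\{v\}$ and $X-v:=X\setminus\{v\}$. Logarithms are binary. The empty graph counts as connected. The input graph $G$ has $n$ vertices, and in running times $n^{O(1)}$ stands for a polynomial in the length of the input, weights included.

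\medskip
\paragraph{\bf Cuts} A \emph{cut} is a pair $(A,B)$ of disjoint vertex sets. Its \emph{rank} is the rank $r$ over $\bQ$ of the $A\times B$ submatrix $M$ of the adjacency matrix. Given a cut, we compute in polynomial time vectors $\vec a,\vec b\in\bQ^r$ with $\langle\vec a,\vec b\rangle=M[a,b]$ for all $a\in A$ and $b\in B$. Each of the two families spans $\bQ^r$. For $X\subseteq A$ we let $\vec X:=\sum_{a\in X}\vec a$, we let $N(X)$ be the set of neighbors of $X$ \emph{in $B$}, and we let $\deg_X(b):=\langle\vec X,\vec b\rangle$ be the number of neighbors of $b$ in $X$. These definitions, and the ones below, apply symmetrically to subsets of $B$. The number of edges between $X\subseteq A$ and $Y\subseteq B$ is $e(X,Y):=\langle\vec X,\vec Y\rangle$.

The \emph{$d$-class} of $X$ is the function $b\mapsto\min(d,\deg_X(b))$ on $B$. A set $X'\subseteq X$ \emph{spans} $X$ if its vectors span those of $X$, and it is a \emph{basis} of $X$ if it is minimal with this property. A \emph{$d$-basis} of $X$ is a union $X^1\cup\dots\cup X^d$ where $X^j$ is a basis of $X\setminus(X^1\cup\dots\cup X^{j-1})$. It has at most $dr$ elements.

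\begin{fact}[cf.\ \cite{OumSV14}]\label{fact:basis}
If $X'$ spans $X$, then $N(X')=N(X)$. A $d$-basis of $X$ has the same $d$-class as $X$.
\end{fact}

\begin{proof}
A vector orthogonal to all vectors of $X'$ is orthogonal to all vectors of $X$. This proves the first claim. It follows that a vertex with a neighbor in $X\setminus(X^1\cup\dots\cup X^d)$ has a neighbor in every $X^j$.
\end{proof}

\paragraph{\bf $\bQ$-Rank-Width} In a subcubic tree with leaf set $V(G)$, every edge defines a cut. The \emph{$\bQ$-rank-width} of $G$ is the minimum, over all such trees, of the largest rank of these cuts. A \emph{linear layout} is an ordering $v_1,\dots,v_n$ of $V(G)$. We put $A_i:=\{v_1,\dots,v_i\}$ and $B_i:=V(G)\setminus A_i$, and the \emph{width} of the layout is the largest rank of a cut $(A_i,B_i)$. A graph with a layout of width $k$ has $\bQ$-rank-width at most $k$. We assume $k\ge1$.

\medskip
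\paragraph{\bf Considered Problems} Our algorithms receive weights $\omega:V(G)\to\mathbb{Z}$ and find a \emph{feasible} set of minimum weight. Negative weights are allowed, so maximization is included. For \textsc{Steiner Tree}, the feasible sets are the connected sets that contain a given set of terminals. For \textsc{Feedback Vertex Set} we pass to the complement, and the feasible sets are those that induce forests. For finite or co-finite sets $\sigma,\rho\subseteq\bN$, a set $S$ is \emph{$(\sigma,\rho)$-dominating} if the number of neighbors in $S$ of each vertex $v$ lies in $\sigma$ when $v\in S$, and in $\rho$ otherwise. The connected variant of a problem also requires $G[S]$ to be connected.

\medskip
\paragraph{\bf Hypotheses} The \emph{Primal Pathwidth SETH} of Lampis \cite{Lampis25} states that there is no $\eps>0$ such that the satisfiability of a 3-CNF formula $\varphi$, given with a path decomposition of width $w$ of its primal graph, can be decided in time $(2-\eps)^w|\varphi|^{O(1)}$. As usual when working with $\mathsf{FPT}\ne\mathsf{W[1]}$, the little-$o$ in Theorem~\ref{thm:main1} is effective, that is, the rate of convergence is computable.

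\section{Counting Neighborhoods across a Cut}\label{sec:count}

We fix a cut $(A,B)$ of rank $r\le k$. We assume $r\geq1$, as the statements are trivial otherwise. Let $S_A(m):=\{\vec X: X\subseteq A,\ |X|\le m\}$, and define $S_B(m)$ likewise. The first lemma is a trade-off between the two sides. A trade-off of this kind between the numbers of distinct rows and columns is due to Kupavskii and Weltge \cite{KupavskiiW22}.

\begin{lemma}\label{lem:santalo}
For every fixed integer $c\ge1$ we have $|S_A(ck)|\cdot|S_B(ck)|\le k^k2^{O(k)}$. In particular, one of the two sets has size at most $k^{k/2}2^{O(k)}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice generated by the vectors $\vec a$, and let $P$ be the convex hull of the vectors $\pm\vec a$. Every $\vec b$ lies in the dual lattice $\Lambda^*$ and in the polar body $P^\circ$. The parallelepiped spanned by a basis of $A$ lies in $rP$ and contains a fundamental domain $F$ of $\Lambda$. The translates $s+F$ with $s\in S_A(ck)$ are disjoint subsets of $2ckP$. Hence $|S_A(ck)|\det\Lambda\le(2ck)^r\vol P$, and in the same way $|S_B(ck)|\det\Lambda^*\le(2ck)^r\vol P^\circ$.

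We have $\det\Lambda\cdot\det\Lambda^*=1$. By the Blaschke--Santal\'o inequality \cite{Schneider14}, $\vol P\cdot\vol P^\circ$ is at most the squared volume of the Euclidean unit ball, which is at most $(2\pi e/r)^r$. So the product of the two sizes is at most $(8\pi ec^2k^2/r)^r$, and this expression increases with $r$ for $r\le k$.
\end{proof}

\begin{lemma}\label{lem:classes}
For every fixed $d\ge1$, the subsets of either side have at most $k^{k/2}2^{O(k)}$ distinct $d$-classes.
\end{lemma}

\begin{proof}
We count the classes of sets $Y\subseteq B$. By Fact~\ref{fact:basis} there are at most $|S_B(dk)|$. By Lemma~\ref{lem:santalo}, it suffices to show that there are also at most $2^{O(k)}|S_A(2k)|$.

The function $\chi:a\mapsto\deg_Y(a)\bmod d$ depends only on the coset of $\vec Y$ in $\Lambda^*/d\Lambda^*$, so there are at most $d^k$ such functions. Fix $\chi$, and let $\hat a:=(\vec a,\chi(a))\in\bQ^{r+1}$. The class of $Y$ is now determined by $F_Y:=\{a\in A:\deg_Y(a)<d\}$. The linear form $\lambda_Y:=\langle\cdot,(\vec Y,-1)\rangle$ is non-negative on every $\hat a$, and it vanishes on $\hat a$ exactly when $a\in F_Y$.

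Let $s_Y$ be the sum of a linear basis chosen among $\{\hat a:a\in F_Y\}$. If $s_Y=s_{Z}$, then $\lambda_{Z}(s_Y)=0$. By non-negativity $\lambda_{Z}$ vanishes on that basis, so $F_Y\subseteq F_{Z}$, and equality holds by symmetry. Thus $s_Y$ determines $F_Y$. It takes at most $d(k+1)|S_A(k+1)|$ values.
\end{proof}

Let $\cU_A:=\{N(X):X\subseteq A\}$ and $\cU_B:=\{N(Y):Y\subseteq B\}$. For $W\in\cU_A$ put $W^*:=N(B\setminus W)$, and for $U\in\cU_B$ put $U^*:=N(A\setminus U)$. The set $A\setminus W^*$ consists of all vertices whose neighborhood lies in $W$, so $W^{**}=W$. Likewise $U^{**}=U$. Hence $*$ is an inclusion-reversing bijection between $\cU_A$ and $\cU_B$.

\begin{lemma}\label{lem:chains}
For every fixed $\ell$, each of $\cU_A$ and $\cU_B$ contains at most $k^{k/2}2^{O(k)}$ chains $W_1\subseteq\dots\subseteq W_\ell$.
\end{lemma}

\begin{proof}
The two families have equally many chains. By symmetry and Lemma~\ref{lem:santalo}, it suffices to show that $\cU_A$ has at most $2^{\ell k}|S_A(k)|$.

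Triangulate the cone generated by the vectors $\vec a$ without adding rays \cite{DeLoeraRS10}. This gives a collection of bases $\Delta$ of $A$ whose cones cover that cone and have disjoint interiors. As $\vec\Delta$ is interior to the cone of $\Delta$, the collection has at most $|S_A(k)|$ members.

Take a chain with $W_j=N(X_j)$, and let $z_j(\eps):=\sum_{h\le j}\eps^h\vec X_h$. The cone of some $\Delta$ contains $z_\ell(\eps)$ for a sequence of positive $\eps$ tending to $0$. So each coordinate of $z_\ell(\eps)$ in the basis $\Delta$ is a polynomial in $\eps$ which is zero or has a positive lowest coefficient. The coordinates of $z_j(\eps)$ are truncations of these polynomials and have the same property. For small $\eps>0$, the vector $z_j(\eps)$ is therefore a positive combination of the vectors of some $\Delta_j\subseteq\Delta$. Then
\[N(\Delta_j)=\{b\in B:\langle z_j(\eps),\vec b\rangle>0\}=W_1\cup\dots\cup W_j=W_j .\]
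Thus the chain is determined by $\Delta$ and $\ell$ of its subsets.
\end{proof}

\section{Representing Sets of Partial Solutions by Determinants}\label{sec:rep}

We use the principle of the rank-based approach \cite{BodlaenderCKN15} in the following form. Given weighted items $x$ with vectors $f(x)\in\bQ^m$, scan them by increasing weight and keep those whose vector is not spanned by the earlier ones. We call the result a \emph{greedy basis}. It has at most $m$ items, and the time per item is polynomial in $m$ and in the bit size. Each $f(x)$ is spanned by vectors of kept items that are no heavier than $x$, which gives the following.

\begin{fact}\label{fact:greedy}
If $g$ is a linear form and $g(f(x))\ne0$, then the greedy basis contains an item $x^\star$, no heavier than $x$, with $g(f(x^\star))\neq0$.
\end{fact}

Let $C=(x_1,\dots,x_p)$ and $D=(y_1,\dots,y_q)$ be sequences in $\bQ^r$, where $r\le k$. Let $H(C,D)$ be the bipartite graph with sides $[p]$ and $[q]$ in which $i$ and $j$ are adjacent if $\langle x_i,y_j\rangle\neq0$. We call $(C,D)$ \emph{admissible} if all these inner products are non-negative and no vertex is isolated, except possibly the vertex of $x_p$.

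The next proof starts from the Laplacian, as does the determinant approach of \cite{BodlaenderCKN15}. Squared determinants are handled in a tensor square of an exterior algebra, as in \cite{BrandDH18,Wlodarczyk19}. The additional difficulty is that the diagonal of the Laplacian depends on both sides of the cut, and that $p$ and $q$ are unbounded.

\begin{theorem}\label{thm:det}
There are vectors $f(C)$ of dimension $2^{O(k)}$, and linear forms $g_{D,h}$ for $h\in\bN$, such that for every admissible pair $(C,D)$,
\[g_{D,h}(f(C))\ne0\iff H(C,D)\text{ has at most $h$ components.}\]
The vector $f(C)$ can be computed in time $2^{O(k)}$ times a polynomial in the size of $C$.
\end{theorem}

\begin{proof}
Let $H:=H(C,D)$ and $m:=6k+1$. Let $I_0\subseteq[p]$ consist of the indices of a basis of $C$, together with $p$ if $p\ge1$. Let $J_0\subseteq[q]$ index a basis of $D$. In this proof, $I$ and $J$ range over the sets of size at most $m$ with $I_0\subseteq I\subseteq[p]$ and $J_0\subseteq J\subseteq[q]$, and $H[I,J]$ is the subgraph they induce.

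We claim that $H$ has at most $h$ components if and only if some $H[I,J]$ does. As in Fact~\ref{fact:basis}, every vertex of $H$ outside $Z:=I_0\uplus J_0$ has a neighbor in $Z$. This proves the ``if'' part. Conversely, suppose that two components of $H[Z]$ lie in one component of $H$. Since $Z$ is dominating, a shortest path between distinct components of $H[Z]$ has at most two inner vertices. We add them to $Z$ and repeat. We start with at most $2k+1$ vertices, so we stop after at most $2k$ rounds with $|Z|\le m$. This proves the claim.

Let $L$ be the Laplacian of $H[I,J]$ with edge weights $\langle x_i,y_j\rangle$. It is positive semidefinite, and its nullity is the number of components. Let $\tau_h(I,J)$ be the sum of the coefficients of $\xi^0,\dots,\xi^h$ in $\det(\xi\,\mathrm{Id}+L)$. Then $\tau_h(I,J)\ge0$, with strict inequality exactly when $H[I,J]$ has at most $h$ components. It remains to write $\sum_{I,J}\tau_h(I,J)$ as $g_{D,h}(f(C))$.

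Put $s:=\sum_{i\in I}x_i$ and $t:=\sum_{j\in J}y_j$. The diagonal entries of $L$ are the numbers $\langle x_i,t\rangle$ and $\langle s,y_j\rangle$. The principal minor of the off-diagonal part of $L$ on $I'\subseteq I$ and $J'\subseteq J$ is $(-1)^{|I'|}\det(\langle x_i,y_j\rangle)_{I'\times J'}^2$ if $|I'|=|J'|$, and zero otherwise.

Consider the algebra $\bigwedge\bQ^r\otimes\bigwedge\bQ^r$, with factorwise multiplication and the standard inner product. The elements $x\otimes x$ with $x\in\bQ^r$ commute. By the Cauchy--Binet formula, the minor above equals $\langle\prod_{I'}(-x_i\otimes x_i),\prod_{J'}y_j\otimes y_j\rangle$. Expanding along the diagonal gives
\begin{equation}\label{eq:det}
\det(\xi\,\mathrm{Id}+L)=\Big\langle\prod_{i\in I}\big(\xi+\langle x_i,t\rangle-x_i\otimes x_i\big),\ \prod_{j\in J}\big(\xi+\langle s,y_j\rangle+y_j\otimes y_j\big)\Big\rangle .
\end{equation}
With two $r$-tuples of indeterminates $\zeta$ and $\eta$, define
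\[E_i:=\big(\xi+\langle x_i,\zeta\rangle-x_i\otimes x_i\big)\exp\langle x_i,\eta\rangle,\qquad F_I:=\prod_{i\in I}E_i,\]
where terms of degree more than $m$ in $\eta$ are dropped. Then $F_I$ has at most $4^r\cdot2^{m+r+1}\cdot2^{m+r}=2^{O(k)}$ rational coefficients. They are the products of a coefficient of the left factor of \eqref{eq:det}, viewed as a polynomial in $\xi$ and $t$, with a number $s^\mu/\mu!$ for a multi-index $\mu$ of degree at most $m$. Once $D$ and $J$ are fixed, so is $t$, and the right factor is a fixed polynomial of degree at most $m$ in $\xi$ and $s$. Hence $\tau_h(I,J)=g_{J,h}(F_I)$ for a linear form $g_{J,h}$ that depends on neither $C$ nor $I$.

We take $f(C):=\sum_IF_I$ and $g_{D,h}:=\sum_Jg_{J,h}$. The first sum is $F_{I_0}$ times the sum of the elementary symmetric polynomials of degree at most $m-|I_0|$ in the $E_i$ with $i\notin I_0$. The usual recurrence computes it with $O(pm)$ operations on polynomials with $2^{O(k)}$ coefficients of polynomial bit size.
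\end{proof}

Suppose that the vertices are ordered. The \emph{last component} of a non-empty set $X$ is the component of $G[X]$ that contains the last vertex of $X$.

\begin{corollary}\label{cor:reduce}
Let $(A,B)$ be a cut of rank at most $k$. Given $\cF\subseteq2^A$ and $U\subseteq A$, one can compute in time $|\cF|\,2^{O(k)}n^{O(1)}$ a subfamily $\reduce(\cF,U)$ of size $2^{O(k)}$ with the following property. Let $Y\subseteq B$ be such that
\begin{enumerate}[\rm(R1)]
\item $N(X)\cap Y$ is the same for all $X\in\cF$, and
\item for all $X\in\cF$, a component of $G[X]$ other than the last meets $U$ if and only if it meets $N(Y)$.
\end{enumerate}
If $X\in\cF$ and $G[X\cup Y]$ is connected, then $G[X^\star\cup Y]$ is connected for some $X^\star\in\reduce(\cF,U)$ with $\omega(X^\star)\le\omega(X)$.
\end{corollary}

\begin{proof}
We keep $\emptyset$ if it is in $\cF$. We discard the sets in which a component other than the last misses $U$. For each remaining non-empty set $Z$, let $C_Z$ list the vectors of the components of $G[Z]$, ending with the last component. We keep a greedy basis for the vectors $f(C_Z)$.

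Let $D$ list the vectors of the components of $G[Y]$. Suppose that $X\ne\emptyset$ and that $G[X\cup Y]$ is connected. Then every component of $G[Y]$ meets $N(X)$, and every component of $G[X]$ other than the last meets $N(Y)$. So $X$ remains, and by (R1) and (R2) the pair $(C_Z,D)$ is admissible for every remaining $Z\neq\emptyset$. Since $H(C_Z,D)$ is a contraction of $G[Z\cup Y]$, we conclude by applying Fact~\ref{fact:greedy} to $g_{D,1}$.
\end{proof}

\section{Feedback Vertex Set}\label{sec:fvs}

Let $(A,B)$ be a cut of rank at most $k$ with matrix $M$. Let $K$ be the polytope of all vectors $t\in[0,2k]^A$ in the real column space of $M$. It contains $t(Y'):=(\deg_{Y'}(a))_{a\in A}$ whenever $Y'\subseteq B$ and $|Y'|\le2k$. For $\theta\ge1$ we define a metric on $K$ by
\[\dist_\theta(t,t'):=\max_{a\in A}\Big|\log\frac{\theta+t_a}{\theta+t'_a}\Big|,\]
and we write $\dist:=\dist_1$. Comparing derivatives gives $\dist_{2\theta}\le\dist_\theta\le2\dist_{2\theta}$.

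Our tables are indexed by a net of $K$. To build it we use two known results.

\begin{theorem}[\cite{AryaFM24}]\label{thm:afm}
Let $P\subseteq\bR^r$ be a convex body with centroid $0$ and let $0<\eps\le1$. Then $P$ can be covered by at most $2^{O(r)}\eps^{-r/2}$ centrally symmetric convex bodies, each of which lies in $(1+\eps)P$ even after being scaled by $2$ about its center.
\end{theorem}

\begin{theorem}[\cite{AlonLSV13,Dadush13}]\label{thm:dadush}
Fix $\eps>0$. Given rational inequalities for a full-dimensional polytope $P=-P$ in $\bR^r$, one can deterministically compute a covering of $P$ by $2^{O(r)}$ translates of $\eps P$, in time $2^{O(r)}$ times a polynomial in the size of the input.
\end{theorem}

\begin{lemma}\label{lem:net}
In time $k^{k/2}2^{O(k)}n^{O(1)}$ one can compute a set $\cN\subseteq K$ of size $k^{k/2}2^{O(k)}$ such that every point of $K$ is within distance $3$ of $\cN$. Afterwards, given a rational $q\in K$, one can list the $2^{O(k)}$ points of $\cN$ within distance $7$ of $q$ in time $2^{O(k)}n^{O(1)}$.
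\end{lemma}

\begin{proof}
We work in the column space of $M$, where $K$ has non-empty interior. Call a subset of $K$ \emph{$\theta$-separated} if its points have pairwise $\dist_\theta$ greater than $2$. We first show that such a set has size at most $k^{k/2}2^{O(k)}$. Apply Theorem~\ref{thm:afm} to $K$ about its centroid, with $\eps=1/(2k)$. All coordinates are at least $-1$ on the expanded body. So, if $t$ lies in a covering body with center $z$, then $2|t_a-z_a|\le1+z_a$ for all $a$. Two points of $K$ in one covering body therefore satisfy $\dist_\theta\le\dist\le\log3<2$, and the bound follows.

Next, consider a $\dist_\theta$-ball in $K$ with center $q$ and constant integer radius. It is a polytope. On it, $\dist_\theta$ agrees up to a constant factor with the distance given by the norm $u\mapsto\max_a|u_a|/(\theta+q_a)$. This has two consequences.
\begin{enumerate}[(a)]
\item A $\theta$-separated subset of the ball has size $2^{O(k)}$, by comparing volumes.
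\item In time $2^{O(k)}n^{O(1)}$ we can find $2^{O(k)}$ points of $K$ such that the whole ball is within $\dist_\theta$ at most $1$ of them.
\end{enumerate}
For (b), Theorem~\ref{thm:dadush} covers the ball by $2^{O(k)}$ subpolytopes of diameter at most $1/2$, and we pick a point in each by linear programming. We write it as a convex combination of at most $k+1$ vertices of $K$ and round the coefficients down to multiples of $1/(8k(k+1))$. The result lies in $K$ because $0\in K$, it has moved by less than $1/2$, and its bit size is bounded by a fixed polynomial in $n$.

For each power of two $\theta$, in decreasing order, we now build a $\theta$-separated set $\cN_\theta$ such that all of $K$ is within $\dist_\theta$ at most $3$ of it. We start with the least $\theta\ge2k$, for which $\{0\}$ works, and we end with $\cN:=\cN_1$. Given $\cN_{2\theta}$, apply (b) to the $\dist_\theta$-balls of radius $6$ around its points. These balls cover $K$. Scan the resulting points, and insert a point into $\cN_\theta$ unless a point already inserted is within $\dist_\theta$ at most $2$.

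To support the searches, we maintain for every $p\in\cN_{2\theta}$ the list of inserted points within $\dist_{2\theta}$ at most $6$ of $p$. By (a) it has length $2^{O(k)}$. To find all inserted points within $\dist_\theta$ at most $3$ of $q$, we recursively find one $p\in\cN_{2\theta}$ with $\dist_{2\theta}(p,q)\le3$ and scan its list. This takes one scan per level. A search with a larger constant radius reduces by (b) to $2^{O(k)}$ searches with radius $3$. This gives the required queries. It also finds, by a search with radius $6$ in $\cN_{2\theta}$, the lists to update after an insertion.
\end{proof}

\begin{definition}
Let $X\subseteq A$ and $Y\subseteq B$ be such that $G[X\cup Y]$ is a forest. A \emph{core} of $(X,Y)$ is a set $Y'\subseteq Y$ of size at most $2k$ that spans $Y$ and contains every $y\in Y$ with $\deg_X(y)\ge2$. The pair $(X,Y)$ is \emph{near} $p\in K$ if $\dist(t(Y'),p)\le3$ for some core $Y'$. A set $X^\star\subseteq A$ \emph{replaces $X$ for $Y$} if $\omega(X^\star)\le\omega(X)$, the graph $G[X^\star\cup Y]$ is a forest, and the $2$-classes of $X^\star$ and $X$ agree on $Y$.
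\end{definition}

Replacement is transitive. It preserves cores, so it preserves being near $p$.

\begin{lemma}\label{lem:forest}
Given $p\in\cN$ and $\cF\subseteq2^A$, one can compute in time $|\cF|\,2^{O(k)}n^{O(1)}$ a subfamily of size $2^{O(k)}n$ which contains a set replacing $X$ for $Y$ whenever $X\in\cF$ and $(X,Y)$ is near $p$.
\end{lemma}

\begin{proof}
For each $Z\in\cF$ fix a $2$-basis $Z'$. Discard $Z$ unless $G[Z]$ is a forest and $\sum_{a\in Z'}(1+p_a)\le48k$. Let $m:=384k$.

An \emph{item} is a pair $(Z,\delta)$, of weight $\omega(Z)$, where $\delta:Z'\to\bN$ has total $\delta(Z')\le4k$. The function $\delta$ is a guess for the degrees towards a core. There are $2^{O(k)}$ items for each $Z$. We extend $\delta$ to $Z$ linearly, using a fixed expression of each vector of $Z\setminus Z'$ in terms of $Z'$, and we discard the item unless all values lie in $\{0,\dots,2k\}$. Let $C$ list the vectors of those components of $G[Z]$ on which $\delta$ is not identically zero. The \emph{label} of the item is $(\delta(Z'),\,\delta(Z)-|C|)$. Its \emph{vector} is the tensor product of
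\begin{enumerate}[(i)]
\item the vector $f(C)$ of Theorem~\ref{thm:det},
\item the values at $\vec{Z'}$ of all monomials of degree at most $m$, and
\item the coefficients of the polynomial $\prod_{a\in Z'}\binom{\langle\vec a,\zeta\rangle}{\delta(a)}$ in $\zeta$, of degree at most $4k$.
\end{enumerate}
The dimension is $2^{O(k)}$ and there are $O(k^2n)$ labels. We compute a greedy basis for each label, and we output all sets that occur in these bases.

Let $X\in\cF$ and let $(X,Y)$ be near $p$ with core $Y'$. Since $G[X'\cup Y']$ is a forest, $e_0:=e(X',Y')\le4k$. Hence $\sum_{a\in X'}(1+p_a)\le8(|X'|+e_0)\le48k$, and $(X,\deg_{Y'})$ is an item that is not discarded. Let $C$ be its list. Let $D$ list the vectors of the components of $G[Y]$ that meet $N(X)$, and let $h$ be the number of components of $H(C,D)$. As $N(Y')=N(Y)$, the list $C$ corresponds to the components of $G[X]$ that meet $N(Y)$, so $(C,D)$ is admissible.

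We define a linear form on each factor. On (i) we take $g_{D,h}$. On (ii) we take the form that evaluates the polynomial
\[\psi(s):=\prod_{y\in Y'}\binom{\langle s,\vec y\rangle}{\deg_{X'}(y)}\cdot\prod_{j=e_0+1}^m\big(\langle s,\vec{Y'}\rangle-j\big),\]
which has degree at most $m$. On (iii) we take the evaluation at $\zeta=\vec{Y'}$. All three forms are non-zero on the item $(X,\deg_{Y'})$. By Fact~\ref{fact:greedy}, all three are non-zero on a kept item $(Z,\delta)$ with the same label and with $\omega(Z)\le\omega(X)$. Let $C^\star$ be its list. We show that $Z$ replaces $X$ for $Y$.

Since $Z$ was not discarded, $e(Z',Y')\le8\sum_{a\in Z'}(1+p_a)\le m$. So $\psi(\vec{Z'})\ne0$ implies that $e(Z',Y')\le e_0$ and that $\deg_{Z'}\ge\deg_{X'}$ on $Y'$. Hence $\deg_{Z'}=\deg_{X'}$ on $Y'$, and by linearity on $Y$. By Fact~\ref{fact:basis}, the $2$-classes of $Z$ and $X$ agree on $Y$.

The third form gives $\deg_{Y'}\ge\delta$ on $Z'$. Both functions sum to $e_0$ there, so $\delta=\deg_{Y'}$ on $Z'$, and thus on $Z$. Consequently, $C^\star$ and $D$ correspond exactly to the components of $G[Z]$ and $G[Y]$ that are incident with an edge between $Z$ and $Y$. The pair $(C^\star,D)$ is admissible, and by the first form $H(C^\star,D)$ has $h^\star\le h$ components.

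Each vertex of $Y\setminus Y'$ has at most one neighbor in $X$, and therefore the same number in $Z$. The second entry of the label now gives the equality in
\[e(Z,Y)-|C^\star|=e(X,Y)-|C|\le|D|-h\le|D|-h^\star,\]
and the first inequality holds because $G[X\cup Y]$ is a forest. So contracting the trees of $G[Z]$ and $G[Y]$ in $G[Z\cup Y]$ leaves, apart from isolated vertices, a multigraph with $|C^\star|+|D|$ vertices, $h^\star$ components and at most $|C^\star|+|D|-h^\star$ edges. Thus $G[Z\cup Y]$ is a forest.
\end{proof}

\begin{theorem}\label{thm:fvs}
Given a linear layout of width $k$, weighted \textsc{Feedback Vertex Set} can be solved in time $k^{k/2}2^{O(k)}n^{O(1)}$.
\end{theorem}

\begin{proof}
Let $K_i$ and $\cN_i$ be the polytope and the net of the cut $(A_i,B_i)$. For $p\in\cN_i$ we compute a family $tab_i[p]\subseteq2^{A_i}$ that contains a set replacing $X$ for $Y$ whenever $(X,Y)$ is near $p$. The polytopes $K_0$ and $K_n$ are single points. We start with the table $\{\emptyset\}$, and the last table contains a forest of minimum weight.

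Let $p\in\cN_i$ with $i\geq1$. Its restriction $\bar p$ to $A_{i-1}$ lies in $K_{i-1}$. We collect the sets $Z$ and $Z+v_i$ for all $Z\in tab_{i-1}[p']$ and all $p'\in\cN_{i-1}$ with $\dist(p',\bar p)\le7$, and we apply Lemma~\ref{lem:forest} to obtain $tab_i[p]$. This takes time $2^{O(k)}n^{O(1)}$ for each $p$, which gives the running time.

Let $(X,Y)$ be near $p$ with core $Y'$. We have to show that a collected set replaces $X$ for $Y$. Put $T:=X\cap\{v_i\}$ and consider the pair $(X-v_i,Y\cup T)$ at the cut $(A_{i-1},B_{i-1})$. Let $Y_2$ be the set of vertices of $Y\cup T$ with at least two neighbors in $X-v_i$. As in \cite{BergougnouxK21}, this set is small. Indeed, root the forest formed by the crossing edges, and match each vertex of $Y_2$ to one of its children. A matching in a forest is the only perfect matching on its vertices, so the corresponding minor is $\pm1$ and $|Y_2|\le k$.

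The set $Y'\cup T$ contains $Y_2$. It also contains a basis of $Y\cup T$, because deleting a row preserves dependencies among columns. If it has $2k+1$ elements, we delete one that is in neither $Y_2$ nor this basis. We obtain a core $Y''$, and each coordinate of $t(Y'')$ differs by at most one from the same coordinate of $t(Y')$. So $\dist(t(Y''),\bar p)\le4$. Choose $p'\in\cN_{i-1}$ within distance $3$ of $t(Y'')$. Then $\dist(p',\bar p)\le7$, and by induction some $Z\in tab_{i-1}[p']$ replaces $X-v_i$ for $Y\cup T$. The collected set $Z\cup T$ replaces $X$ for $Y$.
\end{proof}

\section{Connected Dominating Sets, Vertex Covers and Steiner Trees}\label{sec:dom}

The remaining algorithms share one scheme. A \emph{completion} of $Y\subseteq B_i$ is a set $X\subseteq A_i$ such that $X\cup Y$ is feasible. A family \emph{serves} $Y$ if it contains a completion of $Y$ of minimum weight, or if $Y$ has no completion.

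For each problem we assign a \emph{type} $\tau$ to every $Y\subseteq B_i$. The types $\tau^-$ and $\tau^+$ of $Y$ and $Y+v_i$ as subsets of $B_{i-1}$ will be computable from $\tau$, so all types can be listed in a backward pass. We then compute families $tab_i[\tau]$ that serve every $Y$ of type $\tau$, starting from $\{\emptyset\}$ for $i=0$. By induction, the family of \emph{candidates}
\[tab_{i-1}[\tau^-]\ \cup\ \{X+v_i:X\in tab_{i-1}[\tau^+]\}\]
serves every such $Y$. It remains to shrink this family. At the end we output a lightest feasible set of the only table with $i=n$.

\begin{theorem}\label{thm:dom}
Given a linear layout of width $k$, weighted \textsc{Independent Set} can be solved in time $k^{k/2}2^{O(k)}n^{O(1)}$. For fixed $\sigma$ and $\rho$, weighted \textsc{$(\sigma,\rho)$-Dominating Set} and its connected variant can be solved in time $k^k2^{O(k)}n^{O(1)}$.
\end{theorem}

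\begin{proof}
Without connectivity, this is the dynamic programming of \cite{BuiXuanTV13} combined with Lemma~\ref{lem:classes}. For \textsc{Independent Set}, the type of $Y$ is $N(Y)$, and we keep one lightest candidate that is independent and disjoint from $N(Y)$.

For domination, choose $d\ge1$ such that each of $\sigma$ and $\rho$ contains all or none of the integers that are at least $d$. The type of $Y$ is its $d$-class. It tells us whether $X\cup Y$ satisfies the conditions at the vertices of $A_i$, and we discard $X$ if it does not. We group the other candidates by $d$-class. The sets of one group satisfy the same conditions at the vertices of $B_i$. So we can keep one lightest set of each group $\cF$ or, in the connected variant, the family $\reduce(\cF,N(Y))$. There are $k^{k/2}2^{O(k)}$ types, and each has $k^{k/2}2^{O(k)}$ candidates.
\end{proof}

For the next two problems, the information needed about the two sides forms a single chain. This is why their exponent is $1/2$.

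\begin{theorem}\label{thm:cvc}
Given a linear layout of width $k$, weighted \textsc{Connected Vertex Cover} can be solved in time $k^{k/2}2^{O(k)}n^{O(1)}$.
\end{theorem}

\begin{proof}
The type of $Y$ is $(N(Y),N(B_i\setminus Y))$. We discard a candidate $X$ unless it is a vertex cover of $G[A_i]$ containing $N(B_i\setminus Y)$. If $Y$ has a completion, then $X\cup Y$ is a vertex cover for every remaining $X$. We group these sets by $N(X)$ and keep $\reduce(\cF,N(Y))$ for each group $\cF$. Corollary~\ref{cor:reduce} gives correctness.

We claim that any cut $(A,B)$ of rank at most $k$ has at most $k^{k/2}2^{O(k)}$ triples $(N(X),N(Y),U)$ with $X\subseteq A$, $Y\subseteq B$ and $U=N(B\setminus Y)\subseteq X$. The set $U^*$ consists of the vertices of $B$ with a neighbor in $A\setminus U$, so $U^*\subseteq Y$. Put $U_1:=N(Y\setminus U^*)\subseteq U$ and $W:=N(X\setminus U)\subseteq U^*$. Then
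\[N(Y)=N(U^*)\cup U_1\quad\text{and}\quad N(X)=N(U)\cup W.\]
So the chain $U_1\subseteq U\subseteq W^*$ in $\cU_B$ determines the triple, and Lemma~\ref{lem:chains} proves the claim.

Now consider a type $\tau$ at step $i$ together with a group of $tab_{i-1}[\tau^-]$ or $tab_{i-1}[\tau^+]$. This pair is determined by a triple as above for the cut $(A_{i-1},B_i)$, by the sign, and by three bits telling whether $v_i$ has a neighbor in $X$, in $Y$ and in $B_i\setminus Y$. Each stored group has $2^{O(k)}$ members. Hence step $i$ has $k^{k/2}2^{O(k)}$ candidates over all types together.
\end{proof}

\begin{theorem}\label{thm:steiner}
Given a linear layout of width $k$, \textsc{Node-Weighted Steiner Tree} can be solved in time $k^{k/2}2^{O(k)}n^{O(1)}$.
\end{theorem}

\begin{proof}
The type of $Y$ is $N(Y)$. For $U\subseteq A_i$ let $B_U:=\{b\in B_i:N(b)\subseteq U\}$. The operation $\prune_U$ discards the sets that miss a terminal of $A_i$, groups the others by $N(X)\cap B_U$, and applies $\reduce(\cdot,U)$ to each group. It preserves the property of serving $Y$ in two cases:
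\begin{enumerate}[(a)]
\item $U=N(Y)$;
\item all sets of the family contain $v_i$, and $N(Y)\subseteq U\subseteq N(Y)\cup N_G(v_i)$.
\end{enumerate}
Indeed, (R1) holds because $Y\subseteq B_U$. In case (b), condition (R2) holds because only the last component can contain a neighbor of $v_i$.

Fix $Z\subseteq A_i$. We claim that there are at most $k^{k/2}2^{O(k)}$ pairs $(U,N(X)\cap B_U)$ in which $U$ has the form $N(Y)\cup Z$. We have $U=N(B_U)\cup Z$. Moreover, $Y_0:=B_U\setminus N(X)$ is the set of vertices of $B_i$ whose neighborhood lies in $U\setminus X$, so $Y_0=\{b\in B_i:N(b)\subseteq N(Y_0)\}$. Thus the chain $N(Y_0)\subseteq N(B_U)$ determines the pair, and Lemma~\ref{lem:chains} applies.

The claim with $Z=\emptyset$ bounds the total size of pruned tables. However, many types may share the same $\tau^+$, and we cannot afford to read its table for each of them. We therefore distribute these tables gradually. Let $u_1,\dots,u_m$ be the neighbors of $v_i$ in $A_{i-1}$, and let $Z_j:=\{u_1,\dots,u_j\}$. For $j=m,\dots,0$ and each $U$ of the form $N(Y)\cup Z_j$, define
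\[aux_j[U]:=\begin{cases}\{X+v_i:X\in tab_{i-1}[U-v_i]\}&\text{if }j=m,\\ \prune_U(aux_{j+1}[U+u_{j+1}])&\text{if }j<m.\end{cases}\]
Finally, let $tab_i[U]:=\prune_U(aux_0[U]\cup tab_{i-1}[U-v_i])$ for each type $U$.

If some lightest completion of $Y$ contains $v_i$, then $aux_m[N(Y)\cup Z_m]$ serves $Y$, and by (b) so does every $aux_j[N(Y)\cup Z_j]$. Otherwise $tab_{i-1}[N(Y)-v_i]$ serves $Y$. By (a), $tab_i[N(Y)]$ serves $Y$. In each of the $m+2$ stages, every earlier table is read at most twice. By the claim, each stage handles $k^{k/2}2^{O(k)}$ sets in total.
\end{proof}

Theorems~\ref{thm:fvs} and~\ref{thm:dom}--\ref{thm:steiner} prove the upper bounds of Theorem~\ref{thm:main2}.

\section{Lower Bounds}\label{sec:lower}

All our lower bounds follow from one reduction.

\begin{proposition}\label{prop:red}
Fix a problem of Table~\ref{tab:main}, with exponent $\alpha$. Given a 3-CNF formula $\varphi$ with a path decomposition of width $w$, one can construct in time $2^{o(w)}|\varphi|^{O(1)}$ an equivalent unweighted instance of the problem, with a linear layout of width at most $(1/\alpha+o(1))\,w/\log w$.
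\end{proposition}

We begin with the cut that carries the information.

\begin{lemma}\label{lem:code}
For every large $b$, one can construct in time $2^{O(b)}$ a bipartite graph $\Gamma$ with sides $P$ and $Q$, and sets $P_z\subseteq P$ and $Q_z\subseteq Q$ for $z\in\{0,1\}^b$, such that
\begin{enumerate}[\rm(1)]
\item the cut $(P,Q)$ has rank $r\le(2+o(1))\,b/\log b$,
\item $N(P_z)=Q\setminus Q_z$ and $N(Q_z)=P\setminus P_z$,
\item each of $P_z\subseteq P_{z'}$ and $Q_z\subseteq Q_{z'}$ implies $z=z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t:=\lfloor\sqrt b/\log b\rfloor$ and $m:=\lceil b/\log t!\rceil$. We identify the strings $z$ with distinct $m$-tuples $(<_1,\dots,<_m)$ of linear orders on $[t]$. Let $P$ consist of the pairs $(e,c)$, where $e$ is a two-element subset of $[t]$ and $c\in e^m$. Let $Q$ consist of the pairs $(j,S)$ with $j\in[m]$ and $S\subseteq[t]$. We join $(e,c)$ to $(j,S)$ if $c_j\notin S$ and the other element of $e$ is in $S$.

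Writing $\mathbf 1[\cdot]$ for indicators, the corresponding matrix entry is
\[\mathbf 1[e\cap S\ne\emptyset]-\mathbf 1[c_j\in S].\]
The first term has at most $\binom t2$ distinct rows. The second is the sum, over $j'\in[m]$ and $u\in[t]$, of the rank-one matrices $\mathbf 1[c_{j'}=u]\cdot\mathbf 1[j=j',\,u\in S]$. So $r\le\binom t2+mt$. Since $\log t!=(1/2+o(1))\,t\log b$, this proves (1).

Let $P_z$ consist of the pairs $(e,c)$ in which $c_j$ is the $<_j$-larger element of $e$ for every $j$. Let $Q_z$ consist of the pairs $(j,S)$ in which $S$ is upward closed for $<_j$. A pair $(j,S)$ has a neighbor in $P_z$ exactly when $S$ contains some element and misses a larger one. So $N(P_z)=Q\setminus Q_z$, and in particular $N(Q_z)$ avoids $P_z$. If $(e,c)\notin P_z$, then $c_j$ is the $<_j$-smaller element of $e$ for some $j$, and $(e,c)$ is adjacent to $(j,\{u:c_j<_ju\})\in Q_z$. This proves (2). Each of $P_z$ and $Q_z$ determines $z$, and their sizes $\binom t2$ and $m(t+1)$ do not depend on $z$. This proves (3).
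\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We may assume that $w$ is large. Let $b:=\lceil w/\log^2w\rceil$, and take $\Gamma$ and $r$ from Lemma~\ref{lem:code}. Let $\beta:=2\alpha b\in\{b,2b\}$ and $g:=\lceil(w+1)/\beta\rceil$. Each graph below is built in time $2^{O(b)}|\varphi|^{O(1)}$ and has a layout of width at most
\begin{equation}\label{eq:width}
(g+3)r+12\beta+3\le(1/\alpha+o(1))\,w/\log w .
\end{equation}

\medskip\noindent{\bf Steps and links.} We first group the variables, as is customary in such reductions \cite{LokshtanovMS18}. Give every variable one of $w+1$ \emph{slots}, so that variables sharing a bag have different slots. Adding unused slots, split the slots into $g$ \emph{registers} of size $\beta$. Assign every clause to a bag containing its variables, and order the clauses along the decomposition. Between two occurrences of a variable, no other variable with the same slot occurs.

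Each clause gives a \emph{step}. For each of the at most three registers that its variables use, the step has an \emph{input block} and an \emph{output block}. A block consists of $\beta$ new Boolean variables, one per slot, which we call \emph{ports}. An assignment to the ports of the step is \emph{allowed} if
\begin{itemize}
\item the output values at the slots of the variables of the clause satisfy the clause, and
\item input and output agree at every slot, except possibly at the slots of variables whose first occurrence is in this clause.
\end{itemize}
A \emph{link} $(O,I)$ joins an output block $O$ to the next input block $I$ of the same register. Call an assignment to all ports \emph{good} if it is allowed at every step and $O=I$ for every link.

In a good assignment, the slot of a variable keeps its value from the first occurrence of the variable to the last, and these values satisfy $\varphi$. Conversely, a satisfying assignment of $\varphi$ gives a good one, by writing each value into its slot at the first occurrence. So it suffices to decide whether a good assignment exists. Note that a step has at most $6\beta$ ports, and that at most $g+3$ links start at or before a given step and end at or after it.

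\medskip\noindent{\bf Independent Set.} Here $\beta=b$. The vertex set is partitioned into cliques. For each port there is a clique on its two literals. A further vertex \emph{tests} a partial assignment if its neighbors among the literals are exactly those that the assignment makes false. Each step has a clique with one vertex testing each of its allowed assignments. Each link $(O,I)$ has a copy of $\Gamma$, extended as follows.
\begin{itemize}
\item Every $p\in P$ forms a clique with new vertices $(p,z)$, one for each $z$ with $p\notin P_z$. The vertex $(p,z)$ tests $O=z$.
\item Every $q\in Q$ forms a clique with new vertices $(q,z)$, one for each $z$ with $q\notin Q_z$. The vertex $(q,z)$ tests $I=z$.
\end{itemize}
We ask for an independent set whose size $\kappa$ is the number of cliques.

Such a set has one vertex in every clique. Its literals define an assignment, which agrees with everything that its other vertices test. So this assignment is allowed at every step. If $O=z$ and $I=z'$ for a link, then the set must contain $P_z\cup Q_{z'}$. By Lemma~\ref{lem:code}, $Q_{z'}\subseteq Q_z$ and hence $z=z'$. Conversely, take a good assignment. Select its true literals and the matching vertex of each step. In a link with value $z$, select $P_z\cup Q_z$ and all vertices $(p,z)$ and $(q,z)$. This is an independent set of size $\kappa$.

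The layout lists the steps in order and keeps each clique consecutive. The cliques of $P$ are placed in the step of $O$, and those of $Q$ in the step of $I$. Consider a cut inside or at the end of a step. Deleting the at most $12\beta$ literals of that step lowers the rank by at most $12\beta$. The remaining crossing edges belong to at most one clique and to at most $g+3$ copies of $\Gamma$. By subadditivity, the width is at most $(g+3)r+12\beta+1$.

\medskip\noindent{\bf Connected Vertex Cover and Feedback Vertex Set.} Let $G$ be the graph just built. Add a universal vertex with a pendant neighbor at the start of the layout. The new graph has a connected vertex cover of size at most $|V(G)|-\kappa+1$ if and only if $G$ has an independent set of size $\kappa$.

For \textsc{Feedback Vertex Set}, replace instead every vertex of $G$ by two adjacent twins, consecutive in the layout. This does not change the independence number. An independent set of size $\kappa$ in $G$ gives an induced forest on $2\kappa$ vertices. Conversely, such a forest is bipartite and contains an independent set of size $\kappa$.

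Repeating rows and columns preserves the rank, and adding a row raises it by at most one. So both constructions add at most one to the width.

\medskip\noindent{\bf Steiner Tree.} Again $\beta=b$. We express the existence of a good assignment by a CNF formula $\psi$. For every step and every assignment that it does not allow, $\psi$ has a clause excluding this assignment. We write $(O\ne z)$ for the disjunction of the literals of $O$ that $z$ makes false. For each link $(O,I)$ we add a \emph{forward test}, with new variables $x_p$ for $p\in P$ and the clauses
\begin{align*}
&(O\ne z)\vee\neg x_p&&\text{for all $z$ and all $p\notin P_z$}&&\text{(\emph{short}),}\\
&(I\ne z)\vee\textstyle\bigvee_{p\in N(q)}x_p&&\text{for all $z$ and all $q\notin Q_z$}&&\text{(\emph{long}).}
\end{align*}
When $O=z$ and $I=z'$, these clauses can be satisfied if and only if $Q\setminus Q_{z'}\subseteq N(P_z)$. By Lemma~\ref{lem:code}, this means $z=z'$. So $\psi$ is satisfiable if and only if $\varphi$ is.

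Let $\nu$ be the number of variables of $\psi$. The graph $G_\psi$ has, for each variable, a triangle on its two literals and a \emph{guard}. Each clause is a vertex adjacent to its literals. A \emph{hub} is adjacent to all literals and to a pendant vertex. The terminals are all vertices other than the literals. Guards and clauses are adjacent only to literals. So a connected set with all terminals and at most $\nu$ literals has one literal per variable, and these literals satisfy $\psi$. Conversely, the true literals of a satisfying assignment connect all terminals through the hub.

In each link, give the label $p$ to the literal $x_p$, and the label $q$ to the long clauses of $q$. Two labeled vertices of the link are adjacent exactly when their labels are adjacent in $\Gamma$. The layout starts with the hub and its pendant vertex, and then lists the steps in order, each with its port triangles and its own clauses. Vertices with labels in $P$ go to the step of $O$, and those with labels in $Q$ go to the step of $I$. The triangle of a new variable and its short clauses are kept consecutive.

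At a given cut, delete the hub, the port literals of the current step, and the two literals of the new variable whose consecutive group is split, if there is one. These are at most $12\beta+3$ vertices. Every remaining crossing edge joins two labeled vertices of one of at most $g+3$ links. The matrix of each link arises from that of $\Gamma$ by deleting and repeating rows and columns. This gives \eqref{eq:width}.

\medskip\noindent{\bf Dominating Set and Connected Dominating Set.} Now $\beta=2b$. Split the blocks of each link into halves, $O=(O_1,O_2)$ and $I=(I_1,I_2)$. We use a forward test for $O_1=I_1$. For $O_2=I_2$ we use a \emph{backward test}, with new variables $y_q$ for $q\in Q$ and the clauses
\begin{align*}
&(I_2\ne z)\vee\neg y_q&&\text{for all $z$ and all $q\notin Q_z$}&&\text{(\emph{short}),}\\
&(O_2\ne z)\vee\textstyle\bigvee_{q\in N(p)}y_q&&\text{for all $z$ and all $p\notin P_z$}&&\text{(\emph{long}).}
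\end{align*}
It is correct because Lemma~\ref{lem:code} is symmetric in $P$ and $Q$. Build $G_\psi$ as before, and give in addition the label $q$ to the literal $y_q$ and the label $p$ to the long clauses of $p$. Then \emph{add} all missing edges between vertices of one link whose labels are adjacent in $\Gamma$. The two tests of a link now form a single copy of $\Gamma$ with repeated vertices. So the layout and the proof of \eqref{eq:width} apply unchanged.

Each added edge joins two literals or two clauses. The closed neighborhoods of the $\nu$ guards and of the pendant vertex are disjoint and contain no clause. Hence a dominating set of size at most $\nu+1$ has exactly one literal per variable and no clause. Each clause is then dominated by one of its own literals, so $\psi$ is satisfiable. Conversely, the hub and the true literals of a satisfying assignment form a connected dominating set of size $\nu+1$. This settles both problems.
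\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main2}]
Let $0<\eps<\alpha$. The width $k$ in Proposition~\ref{prop:red} satisfies $k\log k\le(1/\alpha+o(1))w$. An algorithm with running time $k^{(\alpha-\eps)k}n^{O(1)}$ would therefore decide $\varphi$ in time $2^{(1-\eps/\alpha+o(1))w}|\varphi|^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Proposition~\ref{prop:red}, such an algorithm would decide $\varphi$ in time $2^{o(w)}|\varphi|^{O(1)}$, with an effective little-$o$. The rest is standard. To test whether an $N$-vertex graph has a clique of size $\ell$, take $\ell$ blocks of $\lceil\log N\rceil$ variables. For every two blocks and every pair of values that does not encode an edge, add a clause excluding this pair. Split each clause into a chain of 3-clauses with new variables. The formula has polynomial size, and keeping the original variables in all bags gives $w\le\ell\lceil\log N\rceil+O(1)$. The term $o(w)$ is at most $w/\ell$ once $w$ exceeds a computable function of $\ell$. Hence \textsc{Clique} would be fixed-parameter tractable.
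\end{proof}

\section{Concluding Remarks}

For the six problems of Table~\ref{tab:main}, the best dependence on $\bQ$-rank-width is $2^{\Theta(k\log k)}$ unless $\mathsf{FPT}=\mathsf{W[1]}$. In our algorithms, the factorial term comes entirely from recording neighborhoods or approximate degrees across a cut. Testing connectivity and acyclicity adds only a single-exponential factor.

We have determined the constant in the exponent only for a given linear layout. For a given tree-shaped decomposition of width $k$, the algorithm of \cite{BuiXuanTV13} for \textsc{$(\sigma,\rho)$-Dominating Set} is cubic in the number of $d$-classes, so Lemma~\ref{lem:classes} lowers its running time from $k^{3k}2^{O(k)}n^{O(1)}$ to $k^{3k/2}2^{O(k)}n^{O(1)}$. We do not know the optimal constant in that setting.

We have also not classified all pairs $(\sigma,\rho)$. By Theorem~\ref{thm:dom}, none of them needs an exponent above $1$ on linear layouts. Is the optimal exponent always $0$, $1/2$ or $1$?

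\begin{thebibliography}{99}

\bibitem{AlonLSV13} N.~Alon, T.~Lee, A.~Shraibman, and S.~Vempala. The approximate rank of a matrix and its algorithmic applications. In \emph{STOC}, 2013.

\bibitem{AryaFM24} S.~Arya, G.~D. da~Fonseca, and D.~M. Mount. Economical convex coverings and applications. \emph{SIAM J. Comput.}, 53, 2024.

\bibitem{BergougnouxK19} B.~Bergougnoux and M.~M. Kant\'e. Fast exact algorithms for some connectivity problems parameterized by clique-width. \emph{Theoret. Comput. Sci.}, 782, 2019. arXiv:1707.03584.

\bibitem{BergougnouxK21} B.~Bergougnoux and M.~M. Kant\'e. More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints. \emph{SIAM J. Discrete Math.}, 35, 2021. arXiv:1805.11275.

\bibitem{BergougnouxKN23} B.~Bergougnoux, T.~Korhonen, and J.~Nederlof. Tight lower bounds for problems parameterized by rank-width. In \emph{STACS}, 2023. arXiv:2210.02117.

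\bibitem{BodlaenderCKN15} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inform. and Comput.}, 243, 2015.

\bibitem{BojikianK24} N.~Bojikian and S.~Kratsch. A tight Monte-Carlo algorithm for Steiner tree parameterized by clique-width. In \emph{ICALP}, 2024.

\bibitem{BrandDH18} C.~Brand, H.~Dell, and T.~Husfeldt. Extensor-coding. In \emph{STOC}, 2018.

\bibitem{BuiXuanTV13} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theoret. Comput. Sci.}, 511, 2013.

\bibitem{CyganNPPRW22} M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij, and J.~O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. \emph{ACM Trans. Algorithms}, 18(2), 2022.

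\bibitem{Dadush13} D.~Dadush. A deterministic polynomial space construction for $\eps$-nets under any norm. arXiv:1311.6671, 2013.

\bibitem{DeLoeraRS10} J.~A. De~Loera, J.~Rambau, and F.~Santos. \emph{Triangulations}. Springer, 2010.

\bibitem{HegerfeldK23} F.~Hegerfeld and S.~Kratsch. Tight algorithms for connectivity problems parameterized by clique-width. In \emph{ESA}, 2023.

\bibitem{KupavskiiW22} A.~Kupavskii and S.~Weltge. Binary scalar products. \emph{J. Combin. Theory Ser. B}, 156, 2022. arXiv:2008.07153.

\bibitem{Lampis25} M.~Lampis. The Primal Pathwidth SETH. In \emph{SODA}, 2025.

\bibitem{LiuM26} C.~Liu and B.~Meng. Lower bounds for domination-type problems parameterized by rank-width. arXiv:2608.18854, 2026.

\bibitem{LokshtanovMS18} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms}, 14(2), 2018.

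\bibitem{Molter26} H.~Molter. Running-time lower bounds under $\mathsf{FPT}\ne\mathsf{W[1]}$. arXiv:2611.26080, 2026.

\bibitem{OpenAI26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{OumSV14} S.~Oum, S.~H. S{\ae}ther, and M.~Vatshelle. Faster algorithms for vertex partitioning problems parameterized by clique-width. \emph{Theoret. Comput. Sci.}, 535, 2014. arXiv:1311.0224.

\bibitem{Schneider14} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.

\bibitem{Wlodarczyk19} M.~W{\l}odarczyk. Clifford algebras meet tree decompositions. \emph{Algorithmica}, 81, 2019.

\end{thebibliography}

\end{document}
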